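\documentclass[a4paper,11pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nvec}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{On the maximal size of multiple gluon effects in $J/\psi$ hadroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The color singlet rescattering contribution to $J/\psi$ hadroproduction is shown to be bounded by the cross-section of diffractive photoproduction, coherent plus dissociative. We work at leading order of high energy factorization, with $N_c=3$ and without a model of the multi-gluon densities. For three-gluon fusion, the gluon-induced cross-section is at most $25\kappa/16$ times the photon-induced one, where $\kappa=\alpha_s/(96\,\alpha_{\rm em}e_Q^2)$. This holds for every quantum state of the target. For any number of gluons from a classical target field, the factor is $\kappa$. Both constants are optimal, and both bounds hold separately for transverse and longitudinal mesons. If the target partons have uncorrelated colors, there is also a lower bound $5\kappa/9$ in the collinear limit. Applied to photoproduction data on lead, the bounds disfavor an $A^{1/3}$ anti-shadowing of the rescattering term at central rapidity at the LHC.
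\end{abstract}

\maketitle

\section{Introduction}

The lowest order color singlet prediction for $J/\psi$ hadroproduction falls far below the Tevatron and LHC data. The usual remedy is the color octet mechanism \cite{BBL}, whose parameters are fitted. Rescattering competes with it: the heavy quark pair may become a color singlet vector state by absorbing two or more gluons from one of the hadrons \cite{KMRS}. Motyka and Sadzikowski \cite{MS1,MS2} calculated the three-gluon term in $k_T$-factorization. They obtained 20--25\% of the measured cross-section at low $p_T$, and a nuclear enhancement of this term by $A^{1/3}$ per nucleon.

This estimate and the later ones rest on models of correlators of four or more gluons. In this letter we derive optimal upper bounds that need no such model. The unknown correlators are replaced by a measured quantity, the cross-section of diffractive $J/\psi$ photoproduction on the same target.

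\section{Multiple gluon exchange and factorization schemes}

The main formula of Refs.~\cite{MS1,MS2} assumes that the double gluon density factorizes, and it is normalized by the parameter $\sigma_{\rm eff}$. Its quoted uncertainty is a factor of two in either direction. Kotko, Motyka, Sadzikowski and Sta\'sto \cite{KMSS} evaluated, with BFKL evolution, the correlated term in which both gluons come from one parton. Levin and Siddikov \cite{LS} found a substantial three-pomeron contribution in a saturation model. Dominguez {\it et al.} \cite{DKLMT} summed all rescatterings in the quasi-classical approximation at large $N_c$. Kang, Ma and Venugopalan \cite{KMV} expressed the cross-section through Wilson line correlators of the color glass condensate (CGC). With an approximate large-$N_c$ form of these correlators, the singlet channel comes out as a minor part of the yield \cite{MVZ}. The importance assigned to rescattering thus depends on the model.

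The analogy with photoproduction is known. It supplies the transverse area in Ref.~\cite{KMRS} and the normalization in Ref.~\cite{DKLMT}, and Ref.~\cite{KMSS} describes both processes with the same Pomeron loop. However, the two processes probe different color channels of the target, the symmetric octet and the singlet. We know of no earlier relation between them that holds for a general target. The positivity bounds of Kasemets and Mulders \cite{KM} for double gluon densities state that each color channel has a non-negative probability, and this does not limit one channel by another. Closer in spirit is the work of Lappi {\it et al.} \cite{LRRW}, who bounded the odderon by the pomeron using the range of the trace in $SU(3)$.

\section{Rescattering correction}

\subsection{Amplitudes}

We use the standard dilute--dense amplitudes \cite{DKLMT,KMV}. The scattering is eikonal and the heavy quark impact factor is taken at leading order. Skewedness and the precise choice of $x$ in the target are beyond this accuracy. The projectile supplies one gluon with momentum fraction $\beta$, transverse momentum $\nvec l$ and virtuality $Q^2=\nvec l^2$. For a meson of mass $M$, transverse momentum $\nvec p$ and light-cone polarization $\lambda=T,L$,
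\be
\label{kt}
\frac{d\sigma_\lambda}{d\ln\beta\,d^2\nvec p}
=\int\frac{d^2\nvec l}{\pi\nvec l^2}\,f(\beta,\nvec l^2)\,
\frac{d\sigma^g_\lambda}{d^2\nvec\Delta}\bigg|_{\nvec\Delta=\nvec p-\nvec l}.
\ee
Here $f$ is the unintegrated gluon density, and $\sigma^g$ is the gluon--target cross-section at energy $W^2\simeq\beta s$. In $pp$ collisions one adds the term with the hadrons interchanged. As in Refs.~\cite{MS1,MS2}, the interference of the two terms is neglected.

The quark and the antiquark carry fractions $z$ and $1-z$ of the gluon momentum. They cross the target at $\nvec x=\nvec b+(1-z)\nvec r$ and $\nvec y=\nvec b-z\nvec r$. Let $V$ be the fundamental Wilson line and $U=V^\dagger(\nvec y)V(\nvec x)$. For a gluon of color $a$, the projection on a singlet pair gives the factor $g\Tr(t^aU)/\sqrt3$. A gluon that splits after crossing the target yields an octet pair and does not contribute. For an incoming photon the factor is $e\,e_Q\Tr(U-1)/\sqrt3$, and the rest of the amplitude is the same.

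Both factors are integrated with the overlap of the photon and meson wave functions \cite{KMW},
\[
d\mu=(\Psi_V^*\Psi)_\lambda\,\frac{d^2\nvec r\,dz}{4\pi}.
\]
In the non-relativistic limit used in Refs.~\cite{MS1,MS2,KMV}, helicity is conserved and
\be
\label{nr}
d\mu_T\propto\delta(z-\tfrac12)\,K_0\big(\tfrac r2\sqrt{M^2+Q^2}\big)\,d^2\nvec r\,dz,
\qquad d\mu_L=\frac QM\,d\mu_T .
\ee
Only two properties of $d\mu$ will be needed. It is non-negative, and it is invariant under $(\nvec r,z)\to(-\nvec r,1-z)$, which interchanges $\nvec x$ and $\nvec y$. The bounds therefore also cover the helicity conserving amplitudes for relativistic wave functions with a non-negative overlap, such as the Gaus-LC one of Ref.~\cite{KMW}.

By the second property, $U$ may be replaced by $U_+=(U+U^\dagger)/2$. We suppress $\lambda$ and $Q^2$ and define the singlet and octet amplitudes
\be
\label{ND}
\cN(\nvec b)=\int d\mu\,\Big(1-\frac13\Tr U_+\Big),\qquad
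\cD^a(\nvec b)=-\frac2{\sqrt3}\int d\mu\,\Tr(t^aU_+).
\ee
The sum over final states of the target gives an expectation value $\langle\ldots\rangle$ in its initial state:
\begin{gather}
\frac{d\sigma^{\gamma,g}}{d^2\nvec\Delta}=\int\frac{d^2\nvec\rho}{(2\pi)^2}\,
e^{-i\nvec\Delta\cdot\nvec\rho}F^{\gamma,g}(\nvec\rho),\label{xs}\\
F^\gamma(\nvec\rho)=\int d^2\nvec b\,\langle\cN(\nvec b)\,\cN(\nvec b+\nvec\rho)\rangle,\qquad
F^g(\nvec\rho)=\kappa\int d^2\nvec b\,\langle\cD^a(\nvec b)\,\cD^a(\nvec b+\nvec\rho)\rangle .\nonumber
\end{gather}
Thus $\sigma^\gamma=F^\gamma(0)$ is the total diffractive cross-section, coherent plus dissociative \cite{GW}. With the average over the eight colors of the incoming gluon,
\be
\kappa=\frac18\,\frac{(\sqrt3\,g/2)^2}{(3\,e\,e_Q)^2}=\frac{\alpha_s}{96\,\alpha_{\rm em}e_Q^2}.
\ee
The task is to bound the ratio $\xi=\sigma^g/(\kappa\sigma^\gamma)$.

\subsection{Two gluons from an arbitrary target}

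Consider any superposition or mixture of Fock states of the target. In a Fock sector with partons at positions $\nvec z_i$ and color generators $\tau_i^a$, the eikonal phase is $\chi^a(\nvec x)=\sum_iG(\nvec x-\nvec z_i)\tau_i^a$. Here $G$ is the real transverse propagator, including the couplings. We do not treat the charges as classical. Put $X^a=\chi^a(\nvec x)-\chi^a(\nvec y)$, and let a prime denote another point $(\nvec b',\nvec r',z')$. The operators $X^a$ are Hermitian, and
\be
\label{comm}
[X^a,X'^b]=if^{abc}Y^c
\ee
for some operators $Y^c$, which depend on the two points. No other property of the target is used.

In the expansion of $U_+$ the first order cancels. At second order the path-ordered terms combine into anticommutators,
\[
1-U_+=\tfrac14\{t^a,t^b\}X^aX^b .
\]
The color tensor is symmetric, so by Eq.~(\ref{comm}) the ordering of the fields is irrelevant here. Hence
\be
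\label{S}
\cN=S^{aa},\qquad \cD^a=\sqrt3\,d^{abc}S^{bc},\qquad
S^{ab}(\nvec b)=\frac1{24}\int d\mu\,\{X^a,X^b\}.
\ee

This is the three-gluon fusion amplitude. Indeed, for target gluons with momenta $\nvec k_{1,2}$, Eqs.~(\ref{nr}) and (\ref{S}) give an amplitude proportional to
\[
\frac1{M^2+\nvec l^2+(\nvec k_1+\nvec k_2)^2}-\frac1{M^2+\nvec l^2+(\nvec k_1-\nvec k_2)^2},
\]
multiplied by $\nvec\epsilon^*\!\cdot\nvec l$ for $T$ and by $\nvec l^2/M$ for $L$. The vertex of Ref.~\cite{Bzdak}, quoted as Eq.~(17) of Ref.~\cite{MS2}, takes this form in the light-cone polarization basis. Both the uncorrelated and the correlated contributions are contained in Eq.~(\ref{S}).

The symmetric tensor $S^{ab}$ splits into the representations $\mathbf 1$, $\mathbf 8$ and $\mathbf{27}$:
\[
S^{ab}=\tfrac18\delta^{ab}\cN+\tfrac{\sqrt3}5d^{abc}\cD^c+H^{ab},\qquad H^{aa}=d^{abc}H^{bc}=0 .
\]
Since $d^{abc}d^{abd}=\frac53\delta^{cd}$, we have
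\be
\label{norm}
S^{ab}S'^{ab}=\tfrac18\cN\cN'+\tfrac15\cD^a\cD'^a+H^{ab}H'^{ab}.
\ee

To relate the three terms we use the projector on $\mathbf{10}\oplus\overline{\mathbf{10}}$ in the crossed channel, which pairs a gluon of the amplitude with a gluon of the conjugate amplitude:
\be
P^{ac,bd}=\tfrac12\big(\delta^{ab}\delta^{cd}-\delta^{ad}\delta^{bc}\big)-\tfrac13f^{ace}f^{bde}.
\ee
The $SU(3)$ identity \cite{MSW}
\[
3d^{abe}d^{cde}=\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}-\delta^{ab}\delta^{cd}
+f^{ace}f^{bde}+f^{ade}f^{bce}
\]
can be written as
\[
3\big(P^{ac,bd}+P^{ad,bc}\big)=2\delta^{ab}\delta^{cd}
-\tfrac12\big(\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}\big)-3d^{abe}d^{cde}.
\]
We contract it with $S^{ab}S'^{cd}$ and use Eq.~(\ref{norm}):
\be
\label{PSS}
6P^{ac,bd}S^{ab}S'^{cd}=\tfrac{15}8\cN\cN'-\tfrac65\cD^a\cD'^a-H^{ab}H'^{ab}.
\ee

For commuting fields the left-hand side would be an integral of squares. The key point is that this remains true for operators, because $P$ vanishes when \emph{any} two of its indices are contracted with a structure constant. From $f^{ace}f^{acg}=3\delta^{eg}$ and $f^{abg}f^{ace}f^{bde}=\frac32f^{cdg}$ one finds
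\be
P^{ac,bd}f^{acg}=f^{bdg}-f^{bdg}=0,\qquad
P^{ac,bd}f^{abg}=\tfrac12f^{cdg}-\tfrac12f^{cdg}=0 .
\ee
The other four pairs of indices follow, since $P$ is antisymmetric in $ac$ and in $bd$ and symmetric under $ac\leftrightarrow bd$. By Eq.~(\ref{comm}), the four factors in $P^{ac,bd}X^aX^bX'^cX'^d$ may then be put in any order. For the same reason $Z^{ac}=P^{ac,bd}X^bX'^d$ is Hermitian. Using $P^2=P$ we get
\[
P^{ac,bd}S^{ab}S'^{cd}=\frac1{144}\int d\mu\,d\mu'\,P^{ac,bd}(X^aX'^c)(X^bX'^d)
=\frac1{144}\int d\mu\,d\mu'\,Z^{ac}Z^{ac}.
\]
Equation (\ref{PSS}) becomes an operator sum rule, valid for all $\nvec b$ and $\nvec b'$:
\be
\label{sumrule}
\frac{25}{16}\,\cN\cN'-\cD^a\cD'^a=\frac56\,H^{ab}H'^{ab}+\frac5{144}\int d\mu\,d\mu'\,Z^{ac}Z^{ac}.
\ee

We take its expectation value and integrate over $\nvec b$ and $\nvec b'$ with the kernel $(4\pi B)^{-1}\exp[-(\nvec b-\nvec b')^2/4B]$. The $H$ term is non-negative because the kernel is positive definite and $H^{ab}$ is Hermitian. The $Z$ term is non-negative because the kernel is pointwise positive and $Z^{ac}$ is Hermitian. With $t=-\nvec\Delta^2$, Eq.~(\ref{xs}) gives, for every $B\geq0$,
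\be
\label{quantum}
\int dt\,e^{Bt}\,\frac{d\sigma^g}{dt}\;\leq\;\frac{25}{16}\,\kappa\int dt\,e^{Bt}\,\frac{d\sigma^\gamma}{dt}.
\ee
At $B=0$ the kernel is a delta function, and the result is $\xi\leq25/16$.

The constant is optimal. For a single quark $X^a\propto t^a$. The product $t^at^b$ has only singlet and octet parts, so $H=Z=0$ and Eq.~(\ref{quantum}) is an equality. Equality also holds for a color neutral $q\bar q$ target. There $H$ and $Z$ annihilate the state, because they do not depend on the ordering and $\tau_2^a=-\tau_1^a$ on that state.

\subsection{Any number of gluons from a classical target}

Exchanges of more than two gluons matter when the target field is strong. The CGC treats such a field as classical: $V(\nvec x)\in SU(3)$, and $\langle\ldots\rangle$ is an average with a non-negative weight. We allow any such weight. This includes non-Gaussian initial conditions, hot spots and JIMWLK evolution.

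Write $\Tr U=u+iv$. In $SU(3)$ the Cayley--Hamilton theorem gives $\Tr U^2=(\Tr U)^2-2\Tr U^\dagger$. Therefore $\Tr U_+=u$ and $\Tr U_+^2=(3+u^2-v^2-2u)/2$, and the Fierz identity yields
\be
\label{cone}
\frac43\sum_a\big[\Tr(t^aU_+)\big]^2=\frac23\Big(\Tr U_+^2-\frac{u^2}3\Big)
=\Big(1-\frac u3\Big)^2-\frac{v^2}3 .
\ee
Since $u\leq3$, the length of the octet integrand in Eq.~(\ref{ND}) is at most the singlet integrand. By the triangle inequality,
\be
\label{point}
|\cD(\nvec b)|\equiv\big[\cD^a(\nvec b)\cD^a(\nvec b)\big]^{1/2}\leq\cN(\nvec b)
\ee
in every field configuration. It follows that $|\cD^a\cD'^a|\leq\cN\cN'$, and after averaging
\be
\label{classical}
|F^g(\nvec\rho)|\leq\kappa\,F^\gamma(\nvec\rho)\qquad\mbox{for all }\nvec\rho .
\ee
In particular $\xi\leq1$, and Eq.~(\ref{quantum}) holds with $25/16$ replaced by $1$. The excess over $1$ in Eq.~(\ref{quantum}) is thus due entirely to the non-commutativity of the charges.

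This constant is also optimal. Let $V(\nvec x)$ be a field of any strength with values in the $SU(2)$ subgroup acting on the first two colors. Then $1-U_+$ is a non-negative multiple of ${\rm diag}(1,1,0)$, so $\cD^a=\delta^{a8}\cN$ and Eq.~(\ref{classical}) is an equality. Averaging over global color rotations makes the ensemble color invariant and changes neither side.

\section{Results}

Inserting Eqs.~(\ref{quantum}) and (\ref{classical}) into Eq.~(\ref{kt}), we obtain the main result. For $\lambda=T$ and for $\lambda=L$,
\be
\label{main}
\frac{d\sigma_\lambda}{d\ln\beta}\;\leq\;\xi_{\max}\int\frac{d\nvec l^2}{\nvec l^2}\,f(\beta,\nvec l^2)\,
\frac{\alpha_s}{96\,\alpha_{\rm em}e_Q^2}\;\sigma^\gamma_\lambda(Q^2=\nvec l^2,\,W^2=\beta s),
\ee
with the optimal constants
\[
\xi_{\max}=\begin{cases}
25/16&\mbox{for three-gluon fusion on any target,}\\
1&\mbox{for any number of gluons from a classical target.}
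\end{cases}
\]
Neither $\sigma_{\rm eff}$ nor a multi-gluon density appears. The normalization of the meson wave function and the quark mass have also dropped out. In the non-relativistic limit the same formula applies to $\psi(2S)$ and $\Upsilon(nS)$.

For a classical target the $p_T$ spectrum is bounded as well. We insert Eq.~(\ref{xs}) into Eq.~(\ref{kt}), integrate over the azimuths of $\nvec p$ and $\nvec l$, and apply Eq.~(\ref{classical}):
\be
\frac{d\sigma_\lambda}{d\ln\beta\,d\nvec p^2}\leq\frac1{4\pi}\int\frac{d\nvec l^2}{\nvec l^2}\,
f(\beta,\nvec l^2)\,\kappa\int d^2\nvec\rho\,\big|J_0(p\rho)J_0(l\rho)\big|\,F^\gamma_\lambda(\nvec\rho).
\ee
Here $F^\gamma_\lambda$ is the Fourier transform of the diffractive $t$-distribution at $Q^2=\nvec l^2$. The right-hand side falls slowly with $p_T$, so this form is useful only at low $p_T$.

A lower bound on three-gluon fusion needs an assumption about the target. Suppose that the colors of its partons are independent and unpolarized. Their number, species and positions may be correlated in any way. Write $X^a=\sum_i\varphi_i\tau_i^a$, let $C_i=4/3$ or $3$ be the Casimir of parton $i$, and define the positive semidefinite matrix
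\[
\Gamma_{ij}(\nvec b)=\tfrac1{12}\sqrt{C_iC_j}\int d\mu\,\varphi_i\varphi_j .
\]
The color averages follow from $\langle\tau_i^a\rangle=0$, $\langle\tau_i^a\tau_i^b\rangle=C_i\delta^{ab}/8$, $d^{abc}d^{abc}=40/3$ and $3\sum_a(d^{abc}\tau_i^b\tau_i^c)^2=C_i^2+\frac34C_i$. For a fixed set of partons they are
\be
\label{indep}
\langle\cN^2\rangle=(\Tr\Gamma)^2+\frac14\sum_{i\neq j}\Gamma_{ij}^2,\qquad
\langle\cD^a\cD^a\rangle=\frac54\Tr\Gamma^2+\frac5{16}\sum_{i\in q,\bar q}\Gamma_{ii}^2 .
\ee
In the collinear limit $|\nvec k_{1,2}|\ll M$, each $\varphi_i$ is linear in $\nvec r$, so $\Gamma$ has rank at most two. Then $(\Tr\Gamma)^2\leq2\Tr\Gamma^2$, and so $\langle\cN^2\rangle\leq\frac94\Tr\Gamma^2\leq\frac95\langle\cD^a\cD^a\rangle$. Averaging over the partons and integrating over $\nvec b$ gives, in this limit,
\be
\label{window}
\frac59\leq\xi\leq\frac{25}{16}.
\ee
For such targets photoproduction fixes three-gluon fusion within a factor $45/16$, whatever the spatial correlations.

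The collinear limit of the factorized model of Refs.~\cite{MS1,MS2} lies at the lower end. With many independent partons and an isotropic field, the diagonal terms in the sums of squares are negligible and $\Gamma$ has two equal eigenvalues. Then $\langle\cN^2\rangle=\frac98(\Tr\Gamma)^2$ and $\langle\cD^a\cD^a\rangle=\frac58(\Tr\Gamma)^2$, so $\xi=5/9$. This case also checks the normalization. For general $N_c$ the same color averages give
\[
\frac{\sigma^g}{\sigma^\gamma_{\rm coh}}=\frac{\alpha_s}{\alpha_{\rm em}e_Q^2}\,\frac{N_c^2-4}{4N_c(N_c^2-1)^2}.
\]
This equals $5\kappa/8$ for $N_c=3$. At large $N_c$ it agrees with the lowest order expansion of Eqs.~(7) and (13) of Ref.~\cite{DKLMT}.

To illustrate the size of the bounds, take rapidity $Y=0$ at the Tevatron, where $W\simeq78$~GeV at low $p_T$. The H1 fits \cite{H1} give about $74$~nb for elastic and $62$~nb for dissociative photoproduction. For charm $\kappa\simeq3.2\,\alpha_s$. Define
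\[
G_{\rm eff}=\int\frac{d\nvec l^2}{\nvec l^2}\,f(\beta,\nvec l^2)\,
\frac{\sigma^\gamma_{T+L}(\nvec l^2)}{\sigma^\gamma(0)},
\]
which is approximately the gluon density $\beta g(\beta)$ at a scale of order $M^2/4$. With both hadrons counted as targets, the window (\ref{window}) corresponds to
\be
\frac{d\sigma}{dY}\simeq(0.5\mbox{--}1.4)\,\mu{\rm b}\times\alpha_sG_{\rm eff}.
\ee
The measured inclusive value is about $3.4\,\mu$b \cite{CDF}. For $\alpha_sG_{\rm eff}$ near one, the window contains the 20--25\% of Ref.~\cite{MS1}. These numbers are only indicative. The H1 data cover dissociative masses below $10$~GeV and $|t|<8$~GeV$^2$, and the rest of the diffractive cross-section would raise both ends in proportion.

For a nuclear target, the growth $\sigma^g\propto A^{4/3}$ behind the predicted anti-shadowing cannot persist. The eigenvalues of $U_+$ lie in $[-1,1]$. The middle expression in Eq.~(\ref{cone}) is convex in them, so it is at most its value $16/9$ at $(1,-1,-1)$. Hence $|\cD|\leq\frac43\int d\mu$. Multiplying this by Eq.~(\ref{point}) gives
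\be
\sigma^g\leq\frac43\,\kappa\int d\mu\int d^2\nvec b\,\langle\cN\rangle
=\frac43\,\kappa\,\bigg(4\pi\,\frac{d\sigma^\gamma_{\rm coh}}{dt}\Big|_{t=0}\bigg)^{1/2}\int d\mu .
\ee
The right-hand side is at most linear in $A$ as long as the forward coherent amplitude is shadowed.

A stronger limit follows for real nuclei. Let $R^{3g}=\sigma^g_A/(A\sigma^g_p)$ be the nuclear modification factor of the rescattering term, with all exchanges summed in the nucleus. Let $R^\gamma=\sigma^\gamma_A/(A\sigma^\gamma_p)$. A classical nucleus has $\xi_A\leq1$. If the proton obeys the lower bound in Eq.~(\ref{window}), then at each $W$ and $Q^2$
\be
\label{RpA}
R^{3g}=\frac{\xi_A}{\xi_p}\,R^\gamma\leq\frac95\,R^\gamma .
\ee
Central rapidity in proton--lead collisions at $5.02$~TeV corresponds to $W\simeq125$~GeV. A short extrapolation of the H1 fits gives $A\sigma^\gamma_p\simeq37\,\mu$b. The coherent cross-section on lead is about $24\,\mu$b \cite{ALICE}, and the incoherent one is roughly a quarter of the proton cross-section scaled by $A$ \cite{CMS}. Thus $R^\gamma\simeq0.9$ at small $Q^2$, and Eq.~(\ref{RpA}) gives $R^{3g}\lesssim1.6$, to be compared with $A^{1/3}\simeq5.9$. This comparison does not test the enhancement predicted in Ref.~\cite{MS1} for the nucleus fragmentation region, where $x\gtrsim0.01$ and the eikonal approximation is marginal.

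The upper bounds concern direct color singlet production at the accuracy stated in Sec.~III\,A. They do not constrain the color octet channels or higher order corrections to the impact factor. The exchange of more than two gluons with non-commuting target charges is not covered by either proof.

\begin{thebibliography}{99}
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys.\ Rev.\ D {\bf 51} (1995) 1125.
\bibitem{KMRS} V.~A.~Khoze, A.~D.~Martin, M.~G.~Ryskin and W.~J.~Stirling, arXiv:hep-ph/0410020.
\bibitem{MS1} L.~Motyka and M.~Sadzikowski, arXiv:1411.7776.
\bibitem{MS2} L.~Motyka and M.~Sadzikowski, arXiv:1501.04915.
\bibitem{KMSS} P.~Kotko, L.~Motyka, M.~Sadzikowski and A.~M.~Sta\'sto, arXiv:1905.00130.
\bibitem{LS} E.~Levin and M.~Siddikov, arXiv:1812.06783.
\bibitem{DKLMT} F.~Dominguez, D.~E.~Kharzeev, E.~Levin, A.~H.~Mueller and K.~Tuchin, arXiv:1109.1250.
\bibitem{KMV} Z.-B.~Kang, Y.-Q.~Ma and R.~Venugopalan, arXiv:1309.7337.
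\bibitem{MVZ} Y.-Q.~Ma, R.~Venugopalan and H.-F.~Zhang, arXiv:1503.07772.
\bibitem{KM} T.~Kasemets and P.~J.~Mulders, arXiv:1411.0726.
\bibitem{LRRW} T.~Lappi, A.~Ramnath, K.~Rummukainen and H.~Weigert, Phys.\ Rev.\ D {\bf 94} (2016) 054014.
\bibitem{KMW} H.~Kowalski, L.~Motyka and G.~Watt, Phys.\ Rev.\ D {\bf 74} (2006) 074016.
\bibitem{GW} M.~L.~Good and W.~D.~Walker, Phys.\ Rev.\ {\bf 120} (1960) 1857; H.~I.~Miettinen and J.~Pumplin, Phys.\ Rev.\ D {\bf 18} (1978) 1696.
\bibitem{Bzdak} A.~Bzdak, L.~Motyka, L.~Szymanowski and J.-R.~Cudell, Phys.\ Rev.\ D {\bf 75} (2007) 094023.
\bibitem{MSW} A.~J.~Macfarlane, A.~Sudbery and P.~H.~Weisz, Commun.\ Math.\ Phys.\ {\bf 11} (1968) 77.
\bibitem{H1} H1 Collaboration, arXiv:1304.5162.
\bibitem{CDF} CDF Collaboration, Phys.\ Rev.\ D {\bf 71} (2005) 032001.
\bibitem{ALICE} ALICE Collaboration, arXiv:2305.19060.
\bibitem{CMS} CMS Collaboration, arXiv:2503.08903.
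\end{thebibliography}

\end{document}
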